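\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{hyp}[theo]{Hypothesis}
\newtheorem{Def}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ce}{\mathscr C}
\newcommand{\Ho}{\mathcal H}
\newcommand{\lat}{(\varepsilon\mathbb Z)^n}
\newcommand{\id}{\mathbf 1}

\title[Exact and approximate Dirichlet eigenfunctions]{Comparing exact and
approximate Dirichlet eigenfunctions of difference operators by the
maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Difference operator, Agmon estimates, maximum principle,
WKB-functions, Dirichlet eigenfunctions}

\begin{document}

\begin{abstract}
Let $H_\ep=T_\ep+V_\ep$ be a semiclassical difference operator on
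$\ell^2(\lat)$ with non-degenerate potential wells. Klein and Rosenberger
proved that the Dirichlet eigenfunctions at a well agree with the
WKB-functions up to $O(\ep^\infty)$ in exponentially weighted norms. We give a
short proof of this theorem. It rests on an Agmon estimate in the supremum
norm, obtained by evaluating the equation at a maximum point and iterating
dyadically. A single weight then gives all orders in $\ep$.
\end{abstract}

\maketitle

\section{Introduction}

To compute the tunneling between two potential wells, one needs to know the
eigenfunctions of each well in regions where they are exponentially small.
This paper deals with that question for the operators
\begin{equation}\label{H}
 H_\ep u(x)=\sum_{\eta\in\Z^n}a_\eta(x;\ep)\,u(x+\ep\eta)+V_\ep(x)u(x),
 \qquad x\in\lat ,
\end{equation}
in the limit $\ep\to0$.

For Schr\"odinger operators, the answer is due to Helffer--Sj\"ostrand
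\cite{HS}; see also Dimassi--Sj\"ostrand \cite{DS}. The theory for \eqref{H}
was developed by Klein--Rosenberger in a series of papers, which treat decay of
eigenfunctions \cite{KR08}, harmonic approximation \cite{KR09}, formal
WKB-expansions \cite{KR11} and the interaction of wells \cite{KR12}. The main
theorem of \cite{KR16}, Theorem 1.8, states that the WKB-functions approximate
the Dirichlet eigenfunctions to all orders, even after multiplication by the
inverse of their exponential decay. Our aim is a simpler proof of that theorem.

We need only the following part of Hypotheses 1.1 and 1.2 of \cite{KR16}. Our
$a_\eta$ is called $a_{\ep\eta}$ there.

\begin{hyp}\label{hyp1}
\begin{enumerate}
\item[(a)] The coefficients are real, and
$a_\eta=a^{(0)}_\eta+\ep a^{(1)}_\eta+R_\eta$ with
$a^{(0)}_\eta,a^{(1)}_\eta\in\Ce^\infty(\R^n)$ independent of $\ep$. Moreover:
\begin{enumerate}
\item[(i)] for all $c>0$, $\alpha\in\N^n$ and $k=0,1$, uniformly in $x,\eta,\ep$,
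\[ |\partial^\alpha a^{(k)}_\eta(x)|+\ep^{-2}|R_\eta(x;\ep)|
   \le C_{c,\alpha}\,e^{-c|\eta|}; \]
\item[(ii)] $\sum_\eta a^{(0)}_\eta=0$, and $a^{(0)}_\eta\le0$ for $\eta\ne0$;
\item[(iii)] $a_\eta(x;\ep)=a_{-\eta}(x+\ep\eta;\ep)$.
\end{enumerate}
\item[(b)] The potential is real, and $V_\ep=V_0+\ep V_1+O(\ep^2)$ locally
uniformly, with $V_0,V_1$ smooth. The function $V_0$ is non-negative and has
finitely many zeros $x_j$, the wells, each a non-degenerate minimum.
\item[(c)] At every well,
$\sum_\eta a^{(0)}_\eta(x_j)\cos(\eta\cdot\xi)>0$ for $\xi\notin(2\pi\Z)^n$.
\end{enumerate}
\end{hyp}

Letting $\ep\to0$ in (iii) gives $a^{(0)}_\eta=a^{(0)}_{-\eta}$. Therefore
\begin{equation}\label{h}
 \tilde h_0(x,\xi):=-\sum_\eta a^{(0)}_\eta(x)\cosh(\eta\cdot\xi)-V_0(x)
 =-\sum_\eta a^{(0)}_\eta(x)e^{-\eta\cdot\xi}-V_0(x).
\end{equation}
By (ii), $\tilde h_0$ is convex in $\xi$ and $\tilde h_0(x,0)=-V_0(x)$.

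We fix one well $x_j$ for the whole paper. Its harmonic oscillator is
\begin{equation}\label{osc}
 \Ho=-\langle\nabla,B\nabla\rangle+\langle y,Ay\rangle
 +\sum_\eta a^{(1)}_\eta(x_j)+V_1(x_j)\qquad\text{on }L^2(\R^n),
\end{equation}
where $A=\frac12D^2V_0(x_j)$ and
$B=-\frac12\sum_\eta a^{(0)}_\eta(x_j)\eta\eta^T$. These matrices are positive
definite by (b) and (c). After rescaling, $\ep\Ho$ is the operator
$\hat H^j_{0,q}$ of \cite{KR16} (where the factor $\frac12$ in $A$ is omitted).

Let $F_t$ be the Hamiltonian flow of $\tilde h_0$, and let $\pi(x,\xi)=x$. Let
$\Lambda_+$ be the set of points whose trajectory tends to $(x_j,0)$ as
$t\to-\infty$. From Hypothesis 1.6 of \cite{KR16} we retain the following.

\begin{hyp}\label{hyp2}
The set $\Omega\subset\R^n$ is open and $M\subset\Omega$ is compact. The well
$x_j$ lies in the interior $\mathring M$, and $M$ contains no other well. There
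is $d\in\Ce^2(\Omega)$ with $d(x_j)=0$ such that
\begin{enumerate}
\item[(a)] $\Lambda_+\cap\pi^{-1}(\Omega)=\{(x,\nabla d(x))\mid x\in\Omega\}$;
\item[(b)] the maps $\gamma_t(x):=\pi F_{-t}(x,\nabla d(x))$, $t\ge0$, satisfy
$\gamma_t(\Omega)\subset\Omega$ and $\gamma_t(M)\subset M$.
\end{enumerate}
\end{hyp}

In \cite{KR16}, $d=d^j$ is the Finsler distance to $x_j$, and it is understood
that $\Omega$ is open and $x_j$ is an interior point. By (a) and (b),
$\gamma_t$ is the flow of $-Z$, where
\[ Z(x):=\nabla_\xi\tilde h_0(x,\nabla d(x)), \]
and $\gamma_t(x)\to x_j$ as $t\to\infty$. Also $\nabla d(x_j)=0$, and
conservation of energy gives
\begin{equation}\label{eik}
 \tilde h_0(x,\nabla d(x))=0,\qquad x\in\Omega .
\end{equation}
The function $d$ is in fact smooth (Lemma \ref{smooth}).

For $D\subset\R^n$ put $D_\ep=D\cap\lat$. Functions on $M_\ep$ are extended by
zero. The Dirichlet operator is the real symmetric matrix
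$H^M_\ep=\id_MH_\ep\id_M$ on $\ell^2(M_\ep)$. We write $\|\cdot\|$ for the
$\ell^2$-norm and $\|\cdot\|_\infty$ for the maximum norm on $M_\ep$. Since
$\#M_\ep=O(\ep^{-n})$, a function on $M_\ep$ is $O(\ep^\infty)$ in one of these
norms exactly if it is so in the other.

\begin{Def}\label{wkb}
Let $E$ be an eigenvalue of $\Ho$ of multiplicity $m$. A WKB-system for $E$
consists of real functions $\hat v_1,\dots,\hat v_m$ on $\lat$ and real numbers
$E_k(\ep)\sim E+\sum_{s\in\N^*/2}\ep^sE_{k,s}$ such that
\begin{enumerate}
\item[(W1)] $|\hat v_k|\le C\ep^{-N_0}e^{-\tilde d/\ep}$ for some $N_0$, where
$\tilde d$ is Lipschitz on $\R^n$, $\tilde d=d$ on $M$, and
$\tilde d(x)\ge c|x-x_j|$ outside $M$ for some $c>0$;
\item[(W2)] $\|e^{d/\ep}(H_\ep-\ep E_k(\ep))\hat v_k\|_\infty=O(\ep^\infty)$;
\item[(W3)] $\langle\hat v_k,\hat v_\ell\rangle=\delta_{k\ell}+O(\ep^\infty)$
in $\ell^2(\lat)$.
\end{enumerate}
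\end{Def}

The functions $\hat v^\ep_{j,k}$ named in the statement of \cite{KR16}, Theorem
1.8, form such a system: (W1) expresses their form
$\ep^{n/4}e^{-\tilde d^j/\ep}b^j_k$, and (W2), (W3) are the properties by which
they are specified in Theorem 1.7 there. Their construction is a separate
matter, which we do not repeat. We prove the comparison for every WKB-system.

Our tool is the following Agmon estimate. It holds for the uncorrected weight
$\psi$ and loses only a fixed power of $\ep$.

\begin{theo}\label{agmon}
Assume Hypothesis \ref{hyp1} and let $M\subset\R^n$ be compact. For every $L>0$
there are $\kappa,\ep_1>0$ with the following property. Let $0<\ep<\ep_1$ and
$\mu\le L\ep$, and let $\psi\in\Ce^2(\R^n)$ satisfy
\begin{equation}\label{psi}
 |\nabla\psi|+|D^2\psi|\le L\ \text{ on }\R^n,\qquad
 0\le\psi\le LV_0\ \text{ and }\ \tilde h_0(x,\nabla\psi)\le L\ep\ \text{ on }M .
\end{equation}
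Then, for all $w\in\ell^2(M_\ep)$,
\[
 \|e^{\psi/\ep}w\|_\infty\le\ep^{-\kappa}
 \Bigl(\|w\|_\infty+\|e^{\psi/\ep}(H^M_\ep-\mu)w\|_\infty\Bigr).
\]
\end{theo}

From it we deduce the theorem of Klein and Rosenberger.

\begin{theo}\label{main}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}. Let $E$ be an eigenvalue of $\Ho$
of multiplicity $m$, with a WKB-system $\hat v_k,E_k(\ep)$. Fix $\delta>0$
smaller than the distance from $E$ to the other eigenvalues of $\Ho$, and put
$J_\ep=[\ep(E-\delta),\ep(E+\delta)]$.

For small $\ep$, the operator $H^M_\ep$ has exactly $m$ eigenvalues
$\mu_1,\dots,\mu_m$ in $J_\ep$, counted with multiplicity. Let $v_1,\dots,v_m$
be any corresponding real orthonormal eigenfunctions.
\begin{enumerate}
\item[(a)] After renumbering, $\mu_k=\ep E_k(\ep)+O(\ep^\infty)$. There is an
orthogonal matrix $(c_{k\ell}(\ep))$ such that
$\tilde v_k:=\sum_\ell c_{k\ell}\hat v_\ell$ satisfies
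\begin{equation}\label{close}
 \|v_k-\tilde v_k\|_{\ell^2(M_\ep)}=O(\ep^\infty),\qquad 1\le k\le m .
\end{equation}
One can arrange that $c_{k\ell}=0$ whenever $E_k(\ep)$ and $E_\ell(\ep)$ have
different expansions.
\item[(b)] For every orthogonal matrix satisfying \eqref{close}, every compact
$K\subset\mathring M$ and every $N\in\N$,
\[ \bigl\|e^{d/\ep}(v_k-\tilde v_k)\bigr\|_{\ell^2(K_\ep)}=O(\ep^N). \]
\end{enumerate}
\end{theo}

By (a), the $\mu_k$ are precisely the eigenvalues in the interval
$|\mu-\ep E|\le C_0\ep^{3/2}$ used in \cite{KR16}, once
$C_0>\max_k|E_{k,1/2}|$. The matrix in \cite{KR16} is defined by \eqref{close},
so (b) is Theorem 1.8 of that paper. If all the expansions differ, the matrix
can be taken diagonal, and it is the identity after changing signs of the $v_k$.

The proof in \cite{KR16} applies a weighted $\ell^2$-inequality from \cite{KR08}
to a sequence of phases, one for each $N$, built on a logarithmic correction of
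$d$ as in \cite{HS}. It also uses the decay theorem of \cite{KR08} and the
spectral results of \cite{KR09,KR12}. None of these is needed here. We use
Theorem \ref{agmon} once, with the weight $d-\sqrt\ep\,g$ for a fixed function
$g$, and we count the eigenvalues directly. The global decay condition in
Hypothesis 1.4 of \cite{KR16} and the regularity of $\partial M$ play no role.

Several ingredients are borrowed. Lowering the weight near $\partial M$ is the
strategy of \cite{HS}, and our $g$ is essentially the function $1-\zeta$ of
\cite{KR16}. The weights $\theta d$ with fixed $\theta<1$ are classical
\cite{HS,DS}, as is the passage from quasimodes to \eqref{close}. The eigenvalue
count is a weak form of the harmonic approximation of Simon \cite{Si} and
\cite{KR09}, which we obtain by a standard type of compactness argument.
Steinerberger \cite{St} proved pointwise Agmon estimates on graphs by a maximum
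principle, for a different metric. Guedes Bonthonneau--Morin--Raymond \cite{GMR}
avoid the logarithmic correction for one-dimensional Schr\"odinger operators by
an energy-dependent weight in $L^2$. We avoid it by iterating over
$\theta=1-2^{-k}$, and we know of no earlier use of this iteration for the
purpose.

Theorem \ref{agmon} is proved in Section \ref{sec2} and Theorem \ref{main} in
Section \ref{sec3}. The Appendix states the textbook facts that we use.
Throughout, $\ep$ is small and $C,c>0$ are constants independent of $\ep$.

\section{Proof of Theorem \ref{agmon}}\label{sec2}

Put $r=(H^M_\ep-\mu)w$ and
\[
 P(\theta)=\|e^{\theta\psi/\ep}w\|_\infty\quad(0\le\theta\le1),\qquad
 R=\ep^{-1}\|e^{\psi/\ep}r\|_\infty .
\]
We claim that there is $C_1>0$, depending only on $L$, $M$ and the operator,
such that
\begin{equation}\label{doubling}
 P(\theta)\le\max\bigl\{R,\;e^{C_1}P(2\theta-1)\bigr\},
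 \qquad\tfrac12\le\theta\le1 .
\end{equation}

Let $x\in M_\ep$ be a point where $e^{\theta\psi/\ep}|w|$ is maximal. Since $w$
vanishes outside $M$, we have for all $\eta\in\Z^n$
\[
 |w(x+\ep\eta)|\le e^{\rho_\eta}|w(x)|,\qquad
 \rho_\eta:=\tfrac\theta\ep\bigl(\psi(x)-\psi(x+\ep\eta)\bigr).
\]
By \eqref{psi} and Taylor's formula, $|\rho_\eta|\le L|\eta|$ and
\[
 \bigl|e^{\rho_\eta}-e^{-\theta\eta\cdot\nabla\psi(x)}\bigr|
 \le L\ep|\eta|^2e^{L|\eta|}.
\]
For $\eta\neq0$ we have $|a_\eta|\le-a^{(0)}_\eta+|a_\eta-a^{(0)}_\eta|$. Hence
Hypothesis \ref{hyp1}(a)(i), (b) and \eqref{h} give
\begin{align*}
 |r(x)|&\ge\Bigl(V_\ep(x)-\mu+a_0(x;\ep)
   -\sum_{\eta\ne0}|a_\eta(x;\ep)|e^{\rho_\eta}\Bigr)|w(x)|\\
 &\ge\bigl(-\tilde h_0(x,\theta\nabla\psi(x))-C\ep\bigr)|w(x)| .
\end{align*}
By convexity and \eqref{psi},
\[
 \tilde h_0(x,\theta\nabla\psi)
 \le\theta\,\tilde h_0(x,\nabla\psi)-(1-\theta)V_0
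 \le L\ep-L^{-1}(1-\theta)\psi .
\]
Put $C_1=L(C+L+1)$. If $(1-\theta)\psi(x)\ge C_1\ep$, the last two displays give
$|r(x)|\ge\ep|w(x)|$, and so $P(\theta)\le R$. Otherwise
\[
 P(\theta)=e^{(1-\theta)\psi(x)/\ep}\,e^{(2\theta-1)\psi(x)/\ep}|w(x)|
 \le e^{C_1}P(2\theta-1).
\]
This proves \eqref{doubling}.

The numbers $\theta_k=1-2^{-k}$ satisfy $\theta_0=0$ and
$2\theta_k-1=\theta_{k-1}$. By induction,
\[ P(\theta_k)\le e^{C_1k}\max\{R,P(0)\}. \]
Choose $k$ with $\ep/2<2^{-k}\le\ep$. Then
$(1-\theta_k)\psi/\ep\le L\max_MV_0$ on $M$, so
\[
 P(1)\le CP(\theta_k)\le C\,(2/\ep)^{C_1/\log2}\max\{R,\|w\|_\infty\}.
\]
The theorem follows, with any $\kappa>1+C_1/\log2$. \qed

\section{Proof of Theorem \ref{main}}\label{sec3}

Restricting a WKB-function to $M$ produces an error near $\partial M$. We
suppress this error by lowering the weight there, with the help of the
following function.

\begin{Lem}\label{glem}
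We have $d>0$ on $M\setminus\{x_j\}$. For every compact $K\subset\mathring M$
there is $g\in\Ce^\infty(\Omega)$ with
\[
 g\ge0,\qquad Z\cdot\nabla g\ge0,\qquad g=0\text{ on $K$ and near $x_j$},\qquad
 g>0\text{ on }\partial M .
\]
\end{Lem}

\begin{proof}
By convexity and \eqref{eik},
$Z\cdot\nabla d\ge\tilde h_0(x,\nabla d)-\tilde h_0(x,0)=V_0$. Thus
$d(\gamma_t(x))$ decreases to $0$ as $t\to\infty$, and $d>0$ on
$M\setminus\{x_j\}$.

Let $U=\{x\in M\mid d(x)<\frac12\min_{\partial M}d\}$. This is an open
neighbourhood of $x_j$ with $\overline U\subset\mathring M$ and
$\gamma_t(U)\subset U$. The open sets $\gamma_t^{-1}(U)$ increase with $t$ and
cover $\Omega$. So every compact subset of $\Omega$ is mapped into $U$ for all
large $t$, say $\gamma_t(K)\subset U$ for $t\ge T$. Flow maps are open, so
$\gamma_t(\mathring M)\subset\mathring M$. Hence
\[ \hat K=\overline U\cup\bigcup_{0\le t\le T}\gamma_t(K) \]
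is a compact subset of $\mathring M$. Choose a smooth $f\ge0$ with $f=0$ on
$\hat K$ and $f=1$ on $\partial M$, and put
\[ g(x)=\int_0^\infty f(\gamma_t(x))\,dt . \]
Locally in $x$ the integral runs over a bounded interval, so $g$ is smooth. It
vanishes on $K\cup U$, is positive on $\partial M$, and satisfies
$Z\cdot\nabla g=f$.
\end{proof}

Fix $\chi\in\Ce^\infty_0(\Omega)$ equal to $1$ near $M$. For $g$ as in Lemma
\ref{glem}, we set
\begin{equation}\label{weight}
 \psi=\chi\,(d-\sqrt\ep\,g),\qquad q_k=\id_M\hat v_k .
\end{equation}

\begin{prop}\label{residual}
The function $\psi$ satisfies \eqref{psi} with $L$ independent of $\ep$, and
$\psi=d$ on $K$. Moreover,
\begin{equation}\label{res}
 \|e^{\psi/\ep}q_k\|_\infty=O(\ep^{-N_0}),\qquad
 \|e^{\psi/\ep}(H^M_\ep-\ep E_k(\ep))q_k\|_\infty=O(\ep^\infty).
\end{equation}
\end{prop}

\begin{proof}
The derivatives of $\psi$ are uniformly bounded. On $M$ we have
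$\psi\le d\le C|x-x_j|^2\le C'V_0$. Also $\psi\ge0$ on $M$ for small $\ep$,
because $g=0$ near $x_j$ and $d\ge c$ on the rest of $M$. Taylor's formula and
\eqref{eik} give
\[ \tilde h_0(x,\nabla\psi)=-\sqrt\ep\,Z\cdot\nabla g+O(\ep)\le C\ep
   \quad\text{on }M. \]
This proves \eqref{psi}. The first estimate in \eqref{res} follows from (W1).

For $x\in M_\ep$,
\[
 (H^M_\ep-\ep E_k)q_k(x)=(H_\ep-\ep E_k)\hat v_k(x)
 -\sum_{\eta:\;x+\ep\eta\notin M}a_\eta(x;\ep)\,\hat v_k(x+\ep\eta).
\]
The first term is controlled by (W2), as $\psi\le d$. If $x+\ep\eta\notin M$,
the segment from $x$ to $x+\ep\eta$ meets $\partial M$. Since $\chi g$ is
Lipschitz, $g(x)\ge g_0-C\ep|\eta|$ with $g_0=\min_{\partial M}g>0$. By (W1),
\[
 e^{\psi(x)/\ep}|\hat v_k(x+\ep\eta)|
 \le C\ep^{-N_0}e^{(\tilde d(x)-\tilde d(x+\ep\eta))/\ep}e^{-g(x)/\sqrt\ep}
 \le C\ep^{-N_0}e^{C|\eta|}e^{-g_0/\sqrt\ep}.
\]
Multiplying by $|a_\eta|$ and summing over $\eta$ gives $O(\ep^\infty)$, by
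Hypothesis \ref{hyp1}(a)(i).
\end{proof}

The only spectral information we need is an upper bound on the number of
eigenvalues.

\begin{prop}\label{count}
For small $\ep$, the operator $H^M_\ep$ has at most $m$ eigenvalues in $J_\ep$,
counted with multiplicity.
\end{prop}

\begin{proof}
Define an isometry $U_\ep:\ell^2(\lat)\to L^2(\R^n)$ by giving $U_\ep v$ the
value $\ep^{-n/4}v(x)$ on the cube $(x-x_j)/\sqrt\ep+[0,\sqrt\ep)^n$. Along a
sequence $\ep\to0$, let $v=v_\ep$ be real normalized eigenfunctions of $H^M_\ep$
with eigenvalues $\mu\in J_\ep$. We show that a subsequence of $U_\ep v$
converges in $L^2$ to an element of $\ker(\Ho-E)$. This suffices, since $m+1$
orthonormal eigenfunctions would then yield $m+1$ orthonormal elements of this
$m$-dimensional space.

\smallskip\noindent\emph{Step 1: compactness.}
By Hypothesis \ref{hyp1}(a)(iii),
\[
 \mu=\sum_x\Bigl(V_\ep+\sum_\eta a_\eta\Bigr)(x)\,v(x)^2
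 -\frac12\sum_{x,\eta}a_\eta(x;\ep)\bigl(v(x+\ep\eta)-v(x)\bigr)^2 .
\]
Replacing $V_\ep$ and $a_\eta$ by their leading terms costs $O(\ep)$. Since
$V_0\ge c|x-x_j|^2$ on $M$, we obtain
\begin{equation}\label{energy}
 \sum_x|x-x_j|^2v(x)^2
 +\sum_{x,\eta}|a^{(0)}_\eta(x)|\bigl(v(x+\ep\eta)-v(x)\bigr)^2\le C\ep .
\end{equation}
Let $S=\{\eta\mid a^{(0)}_\eta(x_j)\ne0\}$. For each $\eta\in S$,
\begin{equation}\label{shift}
 \|v(\cdot+\ep\eta)-v\|\le C_\eta\sqrt\ep .
\end{equation}
Indeed, use the second sum in \eqref{energy} on a small fixed ball around $x_j$
where $|a^{(0)}_\eta|\ge c$, and the first sum outside it.

The set $S$ generates the group $\Z^n$. Otherwise there would be
$\xi\notin(2\pi\Z)^n$ with $e^{i\eta\cdot\xi}=1$ for all $\eta\in S$, and the
sum in Hypothesis \ref{hyp1}(c) would vanish. By the triangle inequality,
\eqref{shift} therefore holds for the unit vectors of $\Z^n$. So translating
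$U_\ep v$ by at most $\sqrt\ep$ along a coordinate axis changes it by
$O(\sqrt\ep)$ in $L^2$. Composing such translations and using \eqref{energy},
we get
\[
 \|(U_\ep v)(\cdot+z)-U_\ep v\|_{L^2}\le C(|z|+\sqrt\ep),\qquad
 \bigl\||y|\,U_\ep v\bigr\|_{L^2}\le C .
\]
By Proposition \ref{facts}(a), we may pass to a subsequence with $U_\ep v\to u$
in $L^2$ and $\mu/\ep\to\lambda\in[E-\delta,E+\delta]$.

\smallskip\noindent\emph{Step 2: the limit.}
For $\varphi\in\Ce^\infty_0(\R^n)$ put $\varphi_\ep(x)=\ep^{n/4}\varphi(y)$,
where $y=(x-x_j)/\sqrt\ep$. Then $\varphi_\ep$ is supported in $M$ for small
$\ep$, and $U_\ep\varphi_\ep\to\varphi$ in $L^2$. With
$\langle y\rangle=1+|y|$, we have
\[
 \varphi(y+\sqrt\ep\eta)=\varphi(y)+\sqrt\ep\,\eta\cdot\nabla\varphi(y)
 +\tfrac\ep2(\eta\cdot\nabla)^2\varphi(y)
 +O\bigl(\ep^{3/2}\langle\eta\rangle^{n+3}\langle y\rangle^{-n}\bigr),
\]
because the Taylor remainder vanishes unless $|y|\le C+|\eta|$. Insert this into
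\eqref{H}, and use $\sum_\eta a^{(0)}_\eta=0$ and
$\sum_\eta a^{(0)}_\eta\eta=0$. On the support of $\varphi$ we have
$x-x_j=O(\sqrt\ep)$. There we may replace $a^{(k)}_\eta(x)$ by
$a^{(k)}_\eta(x_j)$ in the remaining terms, and $V_\ep(x)$ by
$\ep(\langle y,Ay\rangle+V_1(x_j))$, with errors $O(\ep^{3/2})$. As
$\sum_x\ep^{n/2}\langle y\rangle^{-2n}\le C$, the result is
\[ \|H^M_\ep\varphi_\ep-\ep(\Ho\varphi)_\ep\|=O(\ep^{3/2}). \]
Now divide $\mu\langle v,\varphi_\ep\rangle=\langle v,H^M_\ep\varphi_\ep\rangle$
by $\ep$ and pass to the limit. This gives
$\lambda\langle u,\varphi\rangle=\langle u,\Ho\varphi\rangle$ for all
$\varphi$. Since $\|u\|_{L^2}=1$, Proposition \ref{facts}(b) shows that $u$ is
an eigenfunction of $\Ho$. By the choice of $\delta$, its eigenvalue is $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the number of eigenvalues and part (a).}
By (W1), $\|\hat v_\ell-q_\ell\|=O(\ep^\infty)$. By (W3) and Proposition
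\ref{residual} (for any $K$, using $\psi\ge0$),
\begin{equation}\label{quasi}
 \langle q_k,q_\ell\rangle=\delta_{k\ell}+O(\ep^\infty),\qquad
 \|(H^M_\ep-\ep E_\ell)q_\ell\|=O(\ep^\infty).
\end{equation}
Let $v_1,\dots,v_p$ be real orthonormal eigenfunctions spanning the spectral
subspace of $J_\ep$, and put $G_{k\ell}=\langle v_k,q_\ell\rangle$. The point
$\ep E_\ell$ has distance at least $\ep\delta/2$ from $\R\setminus J_\ep$.
Expanding $q_\ell$ in eigenfunctions of $H^M_\ep$, we get from \eqref{quasi}
\begin{equation}\label{G}
 q_\ell=\sum_{k=1}^pG_{k\ell}v_k+O(\ep^\infty),\qquad
 (\mu_k-\ep E_\ell)\,G_{k\ell}=O(\ep^\infty).
\end{equation}
Hence $G^TG=\id+O(\ep^\infty)$, which forces $p\ge m$. By Proposition
\ref{count}, $p=m$.

The entries of $G$ are bounded and $|\det G|\to1$, so some term in the
permutation expansion of $\det G$ is bounded away from zero. After renumbering
the $v_k$, we thus have $|G_{kk}|\ge c$ for all $k$. Then \eqref{G} gives
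$\mu_k=\ep E_k+O(\ep^\infty)$.

If $E_k$ and $E_\ell$ have different expansions, then $|\mu_k-\ep E_\ell|$ is
bounded below by a power of $\ep$, so $G_{k\ell}=O(\ep^\infty)$. Setting these
entries to zero gives a matrix $G'$ that is block diagonal with respect to the
classes of equal expansions. The matrix $(c_{k\ell})=G'(G'^TG')^{-1/2}$ is
orthogonal, has the same block structure, and equals $G+O(\ep^\infty)$. By
\eqref{G}, $\sum_\ell c_{k\ell}q_\ell=v_k+O(\ep^\infty)$, which is
\eqref{close}.

\smallskip\noindent\emph{Step 2: part (b).}
Let $(c_{k\ell})$ be any orthogonal matrix satisfying \eqref{close}, and put
$w=v_k-\sum_\ell c_{k\ell}q_\ell$. Then $\|w\|_\infty=O(\ep^\infty)$. Taking the
scalar product of $w$ with $q_\ell$ gives $c_{k\ell}=G_{k\ell}+O(\ep^\infty)$.
So $c_{k\ell}(\mu_k-\ep E_\ell)=O(\ep^\infty)$ by \eqref{G}.

Let $\psi$ be the weight \eqref{weight} for the given set $K$. We have
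\[
 (H^M_\ep-\mu_k)w=\sum_\ell c_{k\ell}(\mu_k-\ep E_\ell)q_\ell
 -\sum_\ell c_{k\ell}(H^M_\ep-\ep E_\ell)q_\ell ,
\]
and therefore $\|e^{\psi/\ep}(H^M_\ep-\mu_k)w\|_\infty=O(\ep^\infty)$ by
\eqref{res}. Theorem \ref{agmon} now yields
$\|e^{\psi/\ep}w\|_\infty=O(\ep^\infty)$. On $K_\ep$, which has $O(\ep^{-n})$
points, $\psi=d$ and $w=v_k-\tilde v_k$. This proves (b).
\end{proof}

\appendix
\section{Standard results}

Part (a) below is a case of the Kolmogorov--Riesz theorem \cite{HH}. Part (b)
follows from \cite{RS}, Theorem X.28, after a linear change of variables.

\begin{prop}\label{facts}
\begin{enumerate}
\item[(a)] Let $(u_i)$ and $(|y|u_i)$ be bounded in $L^2(\R^n)$. Suppose that
$\|u_i(\cdot+z)-u_i\|_{L^2}\le C(|z|+\delta_i)$ for all $z\in\R^n$, where
$\delta_i\to0$. Then $(u_i)$ has a subsequence converging in $L^2$.
\item[(b)] The oscillator $\Ho$ is essentially self-adjoint on
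$\Ce^\infty_0(\R^n)$. In particular, every non-zero distributional solution
$u\in L^2$ of $\Ho u=\lambda u$ is an eigenfunction.
\end{enumerate}
\end{prop}

The next fact is also noted in \cite{KR16}. We include the argument for
completeness.

\begin{Lem}\label{smooth}
Under Hypotheses \ref{hyp1} and \ref{hyp2}, $d\in\Ce^\infty(\Omega)$.
\end{Lem}

\begin{proof}
The quadratic part of $\tilde h_0$ at $(x_j,0)$ is
$\langle\xi,B\xi\rangle-\langle x-x_j,A(x-x_j)\rangle$. So this fixed point is
hyperbolic, and its unstable subspace is a graph over $x$-space. By the unstable
manifold theorem (see \cite{DS}, Chapter 3), $\Lambda_+$ contains a smooth graph
over an open neighbourhood $W\subset\Omega$ of $x_j$. Hence $\nabla d$ is smooth
on $W$.

Given $x\in\Omega$, choose $t$ with $\gamma_t(x)\in W$. Near $x$, the map
$\gamma_t$ is a $\Ce^1$-diffeomorphism with the smooth inverse
$z\mapsto\pi F_t(z,\nabla d(z))$. Thus $\gamma_t$ is smooth near $x$, and so is
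$(x,\nabla d(x))=F_t\bigl(\gamma_t(x),\nabla d(\gamma_t(x))\bigr)$.
\end{proof}

\end{document}
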